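\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}[1]{\mathrm P\!\left[#1\right]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\affp}{\mathrm{affp}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vm}{\mathbf m}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\mA}{\mathbf A}
\newcommand{\mD}{\mathbf D}
\newcommand{\mI}{\mathbf I}
\newcommand{\mM}{\mathbf M}
\newcommand{\mU}{\mathbf U}

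\title{Thresholding-Based Subspace Clustering via a Single Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the theorem of Heckel and B\"olcskei that thresholding-based subspace clustering succeeds on $N$ random points from possibly intersecting subspaces whose affinities are at most $1/(13\log N)$. We give a short, self-contained proof that uses neither concentration of measure nor estimates for order statistics. It shows that a point selects a given point of another subspace as a neighbor with probability at most $(p\cdot\mathrm{aff})^p$, for every even $p$ up to a constant fraction of the cluster size. One choice of $p$ then yields the theorem, with slightly better constants. The argument also applies to Gaussian data points and to erasures.
\end{abstract}

\section{Introduction}

Let $\X=\X_1\cup\dots\cup\X_L$ be a collection of $N$ points in $\R^m$, with $\X_l$ contained in an unknown linear subspace $S_l$. Subspace clustering asks to recover the sets $\X_l$ from the unlabeled points; see \cite{vidal} for a survey. Many methods build a graph on $\X$ and pass it to spectral clustering \cite{luxburg}. Their analysis centers on showing that no edge joins points of different subspaces.

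For the $\ell_1$-based method of Elhamifar and Vidal \cite{ssc}, Soltanolkotabi and Cand\`es \cite{sc} proved such a result for subspaces that may intersect. Heckel and B\"olcskei \cite{hb} obtained a comparable guarantee for the much cheaper thresholding-based subspace clustering (TSC) algorithm, which joins each point to the $q$ points most correlated with it. This guarantee, \cite[Thm.~2]{hb}, is the main theorem we reprove here.

The existing proof is given in \cite{robust}, outlined in \cite{noisy}, and reused in \cite{neighborhood,reduced}. It fixes a level of order $1/\sqrt d$, where $d$ is the dimension of the subspaces, and establishes two tail bounds. The first is a large-deviation estimate for an order statistic, which places the $q$th largest correlation within a cluster above the level. The second places all correlations across clusters below the level. It is a bound for random bilinear forms as in \cite[Lem.~7.5]{sc}, which rests on Borell's inequality and on the area of spherical caps.

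{\bf Contributions:}
Our proof needs neither the level nor the two tail bounds. If $\vx$ selects a point $\vy$ of another cluster, then $\vy$ is likely to beat $p$ randomly drawn points of the cluster of $\vx$. The probability of beating $p$ such points is at most the $p$th moment of $\sqrt d\,|\ip{\vx}{\vy}|$, and the triangle inequality bounds this moment. The whole proof is in Appendix~\ref{app:main}. Apart from the Gaussian representation of the uniform distribution on the sphere, it uses only the inequalities of Jensen and Minkowski. The remaining material, on Gaussian points and erasures, is not needed for it. We do not treat outliers, noise, or clusters of unequal size, for which see \cite{robust}.

The individual ingredients are not new. Controlling an item of rank at most $q$ by its survival in a random sample is the idea of Clarkson and Shor \cite{cs}, and in the form used here it is the subset-counting argument of Schmidt, Siegel, and Srinivasan \cite{sss}. The two estimates in Lemma~\ref{lem:sphere} are classical, and a small-ball estimate like the first also enters the proof in \cite{robust}. What we add is to use one integer $p$ as both the sample size and the order of the moment, so that the two kinds of correlations are compared directly.

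{\bf Notation:}
Vectors and matrices are set in boldface. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ and $\|\cdot\|_{2\to2}$ for the Frobenius and spectral norms, and $\mathbb S^{d-1}$ for the unit sphere of $\R^d$. Logarithms are natural, and $X\sim Y$ means equality in distribution.

\section{The TSC algorithm}

Given $\X$ and a positive integer $q$, the algorithm of \cite{hb} proceeds as follows.

{\bf Step 1:} For each $\vx\in\X$, let $\T(\vx)$ consist of the $q$ other points $\vy$ with the largest values of $|\ip{\vx}{\vy}|$, ties being broken by any fixed rule. Form the adjacency matrix
\[
\mA_{ij}=|\ip{\vx_i}{\vx_j}|\,\big(1_{\{\vx_i\in\T(\vx_j)\}}+1_{\{\vx_j\in\T(\vx_i)\}}\big).
\]

{\bf Step 2:} Estimate $L$ from the largest eigengap of the normalized Laplacian of $\mA$.

{\bf Step 3:} Run normalized spectral clustering on $\mA$ with this estimate.

\smallskip
The success criterion of \cite{hb} involves Step~1 only.

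\begin{definition}\label{def:sdp}
The matrix $\mA$ has the \emph{subspace detection property} if (i) $\mA_{ij}=0$ whenever $\vx_i$ and $\vx_j$ lie in different sets $\X_l$, and (ii) for each $i$, there are at least $q$ points $\vx_j$ in the same set as $\vx_i$ with $\mA_{ij}\ne0$.
\end{definition}

{\bf Assumptions for performance analysis:}
As in \cite{hb}, there are $L\ge2$ subspaces of dimension $d$, each carrying $n=\rho q$ points, so that $N=Ln$. The points of $\X_l$ are $\vx^{(l)}_j=\mU^{(l)}\va^{(l)}_j$, $j=1,\dots,n$, where the columns of $\mU^{(l)}\in\R^{m\times d}$ span $S_l$. The coefficient vectors $\va^{(l)}_j$ are i.i.d.\ across $j$ and $l$.

\section{Deterministic subspaces}

Let the $\mU^{(l)}$ be fixed, with orthonormal columns. The affinity between two subspaces \cite[Def.~2.6]{sc} is
\[
\aff(S_k,S_l)=\|{\mU^{(k)}}^T\mU^{(l)}\|_F/\sqrt d,
\]
the root mean square of the cosines of their principal angles.

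\begin{theorem}\label{thm:main}
Let the $\va^{(l)}_j$ be uniform on $\mathbb S^{d-1}$ and let $\rho\ge6$. If
\begin{equation}\label{eq:cond}
\max_{k\ne l}\aff(S_k,S_l)\le\frac1{11\log N},
\end{equation}
then the subspace detection property holds with probability at least $1-\max\{1/N,\;Ne^{-n/4}\}$.
\end{theorem}

Thm.~\ref{thm:main} contains \cite[Thm.~2]{hb}, which has $13$ in place of $11$ and the probability $1-3/N-Ne^{-cn}$ for an unspecified absolute constant $c$. No restriction is placed on $d$ or $m$. Condition \eqref{eq:cond} permits intersections: two subspaces that share $t$ dimensions and are otherwise orthogonal have affinity $\sqrt{t/d}$.

The theorem follows from a bound for a single pair of points, which holds for all affinities.

\begin{proposition}\label{prop:pair}
Let the $\va^{(l)}_j$ be uniform on $\mathbb S^{d-1}$, and let $\vx=\vx^{(l)}_i$ and $\vy=\vx^{(k)}_j$ with $k\ne l$. For every even $p$ with $2\le p\le n-2q+1$,
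\[
\PR{\vy\in\T(\vx)}\le\big(p\cdot\aff(S_k,S_l)\big)^p .
\]
\end{proposition}

Both terms of the failure probability in Thm.~\ref{thm:main} come from this bound. The term $1/N$ corresponds to $p\approx3\log N$, and the term $Ne^{-n/4}$ appears when the clusters are too small to allow that choice.

\section{Gaussian coefficients and erasures}

Two further clustering results, \cite[Thms.~1 and 3]{hb}, concern Gaussian coefficients. Our argument covers their models too. Write $\affp(S_k,S_l)=\|{\mU^{(k)}}^T\mU^{(l)}\|_{2\to2}$.

\begin{theorem}\label{thm:gauss}
Let the $\va^{(l)}_j$ be $\mathcal N(\mathbf 0,\mI/d)$ and let $\rho\ge10/3$. The subspace detection property holds with probability at least $1-\max\{1/N^2,\;Ne^{-n/14}\}$ in each of the following cases.
\begin{enumerate}
\item[(a)] The $\mU^{(l)}$ are fixed and orthonormal, and $\max_{k\ne l}\affp(S_k,S_l)\le1/(9\sqrt{\log N})$.
\item[(b)] The entries of the $\mU^{(l)}$ are i.i.d.\ $\mathcal N(0,1/m)$ and independent of the coefficients. Up to $m/4$ entries of each point, at deterministic positions that may differ between points, are set to zero. Moreover, $m\ge2400\,(d+5\log N)\log N$.
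\end{enumerate}
\end{theorem}

Thus the subspace dimension may be of order $m/\log N$ while a constant fraction of the entries is erased. Thm.~\ref{thm:gauss} does not reproduce the two statements of \cite{hb} verbatim. Part (a) gives \cite[Thm.~1]{hb} for bounded $\rho$, but lacks its factor $\sqrt{\log\rho}$ in the admissible affinity. Part (b) has $d\log N$ where \cite[Thm.~3]{hb} has roughly $d\sqrt{\log N}$. Some change is unavoidable, since neither statement holds as printed with absolute constants (Appendix~\ref{app:ex}).

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $\va$ be uniform on $\mathbb S^{d-1}$ and set $\xi=\sqrt d\,|a_1|$. By rotation invariance,
\begin{equation}\label{eq:rot}
\sqrt d\,|\ip{\vv}{\va}|\sim\|\vv\|\,\xi\qquad\text{for every fixed }\vv\in\R^d.
\end{equation}

\begin{lemma}\label{lem:sphere}
We have $\PR{\xi\le t}\le t$ for all $t\ge0$, and $\E\,\xi^{2r}\le r^r$ for all integers $r\ge1$.
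\end{lemma}

\begin{proof}
Write $\va=\vg/\|\vg\|$ with $\vg$ standard Gaussian, and let $Q=g_2^2+\dots+g_d^2$. We may assume $t<1$. Then $\xi\le t$ means $|g_1|\le t\sqrt{Q/(d-t^2)}$. As $|g_1|$ is independent of $Q$ and has density at most $1$, this has probability at most $t\,\E\sqrt{Q/(d-t^2)}\le t\sqrt{(d-1)/(d-t^2)}\le t$.

Next, $\|\vg\|$ is independent of $\va$, and $\E\|\vg\|^{2r}\ge d^r$ by Jensen's inequality. Hence
\[
\E\,\xi^{2r}\le\E\|\vg\|^{2r}\;\E\,a_1^{2r}=\E\,g_1^{2r}=1\cdot3\cdots(2r-1)\le r^r,
\]
where the last step holds because the $r$ factors have arithmetic mean $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Call the other points of $\X_l$ $\vx_1,\dots,\vx_{n-1}$, and set
\[
Z_i=\sqrt d\,|\ip{\vx}{\vx_i}|,\qquad W=\sqrt d\,|\ip{\vx}{\vy}|.
\]

{\bf Step 1: Sampling.}
Independently of the data, draw a set $\I$ of $p$ indices from $\{1,\dots,n-1\}$, uniformly and without replacement. If $\vy\in\T(\vx)$, at most $q-1$ indices satisfy $Z_i>W$. Each draw is made from at least $n-p\ge2q-1$ indices, so it avoids those with conditional probability at least $1/2$. Therefore
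\begin{equation}\label{eq:sample}
\PR{\vy\in\T(\vx)}\le2^p\,\PR{Z_i\le W\text{ for all }i\in\I}.
\end{equation}
Given $\vx$, $\vy$, and $\I$, the $Z_i$ are independent copies of $\xi$, by \eqref{eq:rot}. So Lemma~\ref{lem:sphere} bounds the right-hand side by $2^p\,\E\,W^p$.

{\bf Step 2: The moment.}
Write $p=2r$, $\vx=\mU^{(l)}\va$, and $\vy=\mU^{(k)}\vb$. Let $\mM={\mU^{(k)}}^T\mU^{(l)}$ have rows $\vm_1,\dots,\vm_d$. Minkowski's inequality for $\|\mM\va\|^2=\sum_j\ip{\vm_j}{\va}^2$, followed by \eqref{eq:rot} and Lemma~\ref{lem:sphere}, gives
\[
\big(\E\|\mM\va\|^{2r}\big)^{1/r}\le\sum_j\frac{\|\vm_j\|^2}{d}\big(\E\,\xi^{2r}\big)^{1/r}\le r\cdot\aff(S_k,S_l)^2 .
\]
Since $W=\sqrt d\,|\ip{\mM\va}{\vb}|$, applying \eqref{eq:rot} to $\vb$ yields
\[
\E\,W^p=\E\,\xi^{2r}\;\E\|\mM\va\|^{2r}\le\big(r\cdot\aff(S_k,S_l)\big)^{p}.
\]
Multiplying by $2^p$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
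Let $p$ be the smallest even integer with $p\ge\min\{3\log N,\,n/2\}$. As $n\ge6q\ge6$ and $\log N>2$,
\[
p\le n/2+2\le 2n/3+1\le n-2q+1\qquad\text{and}\qquad p\le3\log N+2\le4\log N.
\]
By Prop.~\ref{prop:pair} and \eqref{eq:cond}, each pair from different clusters satisfies $\PR{\vy\in\T(\vx)}\le(4/11)^p\le e^{-p}$. The probability $f$ that some point selects a point of another cluster thus obeys
\[
f\le N^2e^{-p}\le\max\{1/N,\;N^2e^{-n/2}\}.
\]
If the second term is the larger one, then $f\le\sqrt f\le Ne^{-n/4}$. When no point selects a point of another cluster, (i) in Def.~\ref{def:sdp} holds. So does (ii), because correlations within a cluster are almost surely nonzero.
\end{proof}

\section{Proof of Theorem \ref{thm:gauss}}

Let $p=2r$ be the smallest even integer with $p\ge\min\{4\log N,\,n/7\}$. Since $n\ge4$ and $\log N>2$, we have $p\le n/7+2\le2n/5+1\le n-2q+1$ and $p\le5\log N$. Correlations within a cluster are again almost surely nonzero. By the last argument of Appendix~\ref{app:main}, it suffices to show that $\PR{\vy\in\T(\vx)}\le e^{-p}$.

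We keep the notation above but divide $Z_i$ and $W$ by $\|\va\|$. This does not affect \eqref{eq:sample}, which holds for any distribution of the data. A standard Gaussian variable $\gamma$ satisfies $\PR{|\gamma|\le t}\le t$ and $\E\gamma^{2r}\le r^r$.

{\bf (a)} Given $\vx$ and $\vy$, the $Z_i$ are independent copies of $|\gamma|$. Given $\va$, we have $W\sim|\gamma|\,\|\mM\va\|/\|\va\|$. So \eqref{eq:sample} is at most $2^p\,\E W^p\le(2p\cdot\affp(S_k,S_l)^2)^{r}\le(10/81)^r\le e^{-p}$.

{\bf (b)} Write $\vx=\mD\mU\va$, $\vx_i=\mD_i\mU\va_i$, and $\vy=\mD'\mU'\vb$, where the diagonal $0/1$ matrices $\mD,\mD_i,\mD'$ encode the erasures. Put $\vu=\va/\|\va\|$ and $\vv=\mU\vu\sim\mathcal N(\mathbf 0,\mI/m)$. Given $\mU,\mU',\va,\vb$, the $Z_i$ are independent, with $Z_i\sim\sigma_i|\gamma|$ and
\[
\sigma_i=\|\mU^T\mD_i\mD\vv\|\ge\ip{\vu}{\mU^T\mD_i\mD\vv}=\|\mD_i\mD\vv\|^2=:\tau_i .
\]
By the inequality of arithmetic and geometric means, \eqref{eq:sample} is therefore at most
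\[
2^p\,\E\prod_{i\in\I}(W/\tau_i)\le2^p\max_i\E\,(W/\tau_i)^p .
\]
Given $\mU,\va,\vb$, we have $W\sim\sqrt{d/m}\,\|\vb\|\,\|\mD'\mD\vv\|\,|\gamma|$. Using $\|\mD'\mD\vv\|\le\|\vv\|$ and Cauchy--Schwarz,
\[
\E\,(W/\tau_i)^p\le(r/m)^r\;\E\big(d\|\vb\|^2\big)^r\,\big(\E\|\vv\|^{2p}\;\E\,\tau_i^{-2p}\big)^{1/2}.
\]
The variables $d\|\vb\|^2$, $m\|\vv\|^2$, and $m\tau_i$ are chi-square with $d$, $m$, and at least $m/2$ degrees of freedom. Recall that
\[
\E(\chi^2_\nu)^j=\prod_{h=0}^{j-1}(\nu+2h),\qquad \E(\chi^2_\nu)^{-j}=\prod_{h=1}^{j}(\nu-2h)^{-1}\quad(\nu>2j).
\]
As $p\le m/16$, the three expectations are at most $(d+p)^r$, $2^p$, and $4^{2p}$, respectively. Altogether,
\[
\PR{\vy\in\T(\vx)}\le\big(64\,p\,(d+p)/m\big)^r\le(2/15)^r\le e^{-p}.\tag*{$\square$}
\]

\section{Two examples}\label{app:ex}

In both examples $d=1$ and $n\to\infty$. The points of $\X_l$ are $a^{(l)}_j\vu_l$, with standard Gaussian $a^{(l)}_j$ and, as in the two statements concerned, without normalization.

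{\bf The factor $\sqrt{\log\rho}$.}
In \cite[Thm.~1]{hb}, the condition is $\affp\le c_1\sqrt{\log\rho/\log N}$ and the failure probability is $Ne^{-c_2n}+L/((L-1)^3n^2)$, with $0<c_1,c_2<1$. Take $q=1$ and $L=\lceil e^{c_2n/2}\rceil$, so that this bound tends to $0$. Let $t=c_1\sqrt{\log n}$ and $\beta=t/\sqrt{\log N}$. The unit vectors $\vu_l=\sqrt\beta\,\ve_0+\sqrt{1-\beta}\,\ve_l\in\R^{L+1}$ have pairwise inner products $\beta$ and meet the condition.

A given cluster has all its coefficients below $t$ in magnitude with probability $e^{-o(n)}$. Hence, with probability tending to $1$, some cluster does, and some coefficient in another cluster exceeds $\sqrt{\log N}=t/\beta$. The points of the first cluster then select a point outside it.

{\bf The dimension $d\sqrt{\log N}$.}
In \cite[Thm.~3]{hb}, take no erasures, $L=2$, and $\rho=4$. The hypothesis becomes a lower bound on $m$ of order $\sqrt{\log n}\,\log\log n$, which $m=\lceil(\log n)^{3/4}\rceil$ meets for large $n$. The stated failure probability tends to $0$.

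Since $\sqrt m\,\ip{\vu_1}{\vu_2}$ is asymptotically standard Gaussian, the following hold with probability tending to $1$: $\|\vu_1\|^2\le2$, $|\ip{\vu_1}{\vu_2}|\ge(\log n)^{-2/5}$, $\max_j|a^{(2)}_j|\ge\sqrt{\log n}$, and fewer than $q=n/4$ of the $|a^{(1)}_j|$ exceed $2$. A point $a\vu_1$ of $\X_1$ then has correlation at least $|a|(\log n)^{1/10}$ with some point of $\X_2$, and correlation above $4|a|$ with fewer than $q$ points of $\X_1$. For large $n$, it selects a point of $\X_2$.

\end{document}
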